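\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Counting maximal subbundles on locally planar curves\\
by elementary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
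Holla computed the number of maximal subbundles of a general stable bundle on a
smooth curve. Debnath recently obtained the same number on an integral curve
with one ADE singularity and, in rank two, on an integral locally planar curve.
We give a short proof of his theorems which covers every rank and any number of
planar singularities. A general bundle is written as an elementary
transformation of a trivial bundle, and its subsheaves are controlled by one
parameter count, whose local input is an elementary bound for commuting
nilpotent matrices. The proof needs no classification of local modules, no
density theorem for vector bundles, and no nonspeciality theorem on the singular
curve.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a rank-$r$, degree-$d$ vector bundle $E$ on an integral projective
curve $C$ over $\CC$ whose arithmetic genus $g$ is at least two. Write $r=k+s$
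with $k,s>0$.

\begin{definition}\label{def:maximal}
A subsheaf $F\subset E$ is a \emph{subbundle} if $F$ and $E/F$ are locally
free. A subbundle is \emph{maximal} if no subsheaf of $E$ of the same rank has
larger degree.
\end{definition}

\begin{tcolorbox}
\textbf{Question.} Suppose that $r,d,k,g$ are such that a general stable bundle
on a smooth curve has finitely many maximal subbundles of rank $k$. Does one
find the same number when the curve is singular?
\end{tcolorbox}

\subsection*{Smooth curves}
Exact sequences $0\to F\to E\to Q\to0$ in which $F$ has rank $k$ and degree $e$
are parametrized by the scheme $\Quot_{d-e,s}(E)$, whose expected dimension is
\begin{equation}\label{eq:D}
 D_e=kd-re-ks(g-1).
\end{equation}
The \emph{critical case} is the one in which this number can be zero, that is,
\begin{equation}\label{eq:critical}
 e_*=\frac{kd-ks(g-1)}{r}\in\mathbb Z .
\end{equation}
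We then refer to $\Quot_{d-e_*,s}(E)$ as the \emph{critical Quot scheme}. On a
smooth curve, the maximal subbundles of a general stable bundle have degree
$e_*$ by a theorem of Hirschowitz \cite{Hir88}; see also \cite{CH10}. They form
a finite reduced scheme \cite{LN03}, and Holla \cite{Hol04} found a closed
formula for their number $m(r,d,k,g)$. We state these facts in
Theorem~\ref{thm:smooth}.

\subsection*{Singular curves}
The new danger on a singular curve is that some subsheaves of maximal degree
might fail to be locally free at the singular points. Bhosle \cite{Bho06}
excluded this for general bundles on irreducible nodal curves. Debnath
\cite{Deb26} excluded it, and showed that the count is $m(r,d,k,g)$, in two
situations: when $C$ has a single singular point, of type ADE, and when $r=2$
and $C$ is locally planar. He also pointed out that one of his two main inputs
holds on all locally planar curves by a theorem of Rego \cite{Reg82}.

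\subsection*{Results}
In both theorems $C$ is an integral projective complex curve of arithmetic genus
$g\ge2$ which is \emph{locally planar}: the maximal ideal of each of its local
rings is generated by two elements. We assume \eqref{eq:critical}.

\begin{introthm}\label{thm:quot}
All bundles $E$ in some nonempty open substack of the stack of rank-$r$,
degree-$d$ vector bundles on $C$ have the following properties. The bundle $E$
is stable, the largest degree of its rank-$k$ subsheaves is $e_*$, and
$\Quot_{d-e_*,s}(E)$ is nonempty, finite and reduced. At every point
$0\to F\to E\to Q\to0$ of this scheme, $F$ and $Q$ are stable vector bundles and
\[
 \Hom(F,Q)=\Ext^1(F,Q)=0 .
\]
\end{introthm}

\begin{introthm}\label{thm:count}
The number of maximal rank-$k$ subbundles of a general stable bundle of rank $r$
and degree $d$ on $C$ is $m(r,d,k,g)$. For $k=1$ it is $r^g$.
\end{introthm}

ADE singularities are planar, so these statements contain
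\cite[Theorems~1 and~2]{Deb26}. Their case $r=2$ is \cite[Theorem~3]{Deb26}.

\section{Strategy of the proof}\label{sec:strategy}

Up to a twist, a general bundle is a subsheaf $E\subset\cO_C^r$ defined by one
linear condition at each of $n$ smooth points (Section~\ref{sec:setup}). This
presentation is used in two ways.

\medskip\noindent
\emph{The count} (Section~\ref{sec:transport}). The presentation deforms with
the curve. If $\Hom(F,Q)$ and $\Ext^1(F,Q)$ vanish at all points of the critical
Quot scheme, then that scheme is a fibre of a finite \'etale cover, whose degree
can be read on a smooth curve. We do not assume that the scheme has any points.
Its nonemptiness comes out of the count.

\medskip\noindent
\emph{The geometry} (Section~\ref{sec:geometry}). A rank-$k$ subsheaf
$F\subset E\subset\cO_C^r$ projects isomorphically onto a subsheaf of finite
colength in $\cO_C^k$. We count the pairs $(E,F)$ by choosing first this
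projection, then $F$, and then $E$. In the critical degree there are no
parameters to spare, so for general $E$ the projection must be general too. It
is then a stable vector bundle. Generic smoothness gives the two vanishings.

\begin{remark}[Comparison with \cite{Deb26} and \cite{Reg82}]
The proof in \cite{Deb26} has two main inputs. The first, called (B), bounds the
dimension of the stack of torsion-free sheaves that are not locally free. For
ADE curves it is obtained from finite Cohen--Macaulay type, trace duality and a
dimension estimate for each local type; one could quote Rego's density theorem
instead. Here the matrix count in Lemma~\ref{lem:boundary} does the work of
either route. The second input, called (N), is the vanishing of $\Hom(F,Q)$ for
a general pair of bundles, obtained by carrying the argument of Hirschowitz and
Bhosle over to $C$. Here it is not needed at all. The only result on maximal
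subbundles that we quote is Holla's theorem for smooth curves, which
\cite{Deb26} also uses and whose statement includes Hirschowitz's value of the
maximal degree. We do not reprove the further results of \cite{Deb26} on local
types and noncritical degrees.
\end{remark}

\begin{remark}[Sources of the ideas]
Proposition~\ref{prop:transport} is Debnath's degeneration argument
\cite[Proposition~4.1]{Deb26}, with weaker hypotheses and a shorter proof.
Elementary transformations are Holla's device for passing to the trivial bundle
\cite[\S3]{Hol04}. The idea of controlling torsion-free sheaves on a planar
curve by finite-length quotients on a surface goes back to Altman, Iarrobino and
Kleiman \cite{AIK77} and to Rego. The local bound in Lemma~\ref{lem:boundary} is
the easy part of a theorem of Ellingsrud--Lehn \cite{EL99} and Baranovsky
\cite{Bar97}. We prove it by a standard count of nilpotent orbits, in the matrix
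description that Baranovsky adapted from Nakajima. The use of generic smoothness
is also standard; on smooth curves the resulting vanishing is
\cite[Lemma~3.3]{LN03}, where it is credited to Laumon.
\end{remark}

\section{Common setup and elementary transformations}\label{sec:setup}

\textbf{Conventions and notation.} From now on $C$ is as in the two theorems; it
may be smooth. It is a local complete intersection, so its dualizing sheaf
$\omega$ is invertible. We write $\cO=\cO_C$, denote the smooth locus by
$C^{\mathrm{sm}}$, and put $\deg F=\chi(F)+(g-1)\rk F$. A bundle is stable if
all its nonzero subsheaves of smaller rank have smaller slope. The stack of
bundles of rank $r$ and degree $d$ is $\Bun_r^d(C)$, and a property holds for a
\emph{general} bundle if it holds on a nonempty open substack. Points are closed
points.

We use the basic theory of flat families \cite[\S\S2.1--2.3]{HL10}.
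Torsion-freeness and local freeness are open conditions, and a fibrewise
injective map of flat families has flat cokernel. A relative Quot scheme is
projective over its base. At a point $0\to F\to E\to Q\to0$ its relative tangent
space is $\Hom(F,Q)$, and it is smooth over the base there if $\Ext^1(F,Q)=0$.

\begin{definition}\label{def:spaces}
For $r\ge1$ and $n\ge0$, define open subschemes
\[
 P_{r,n}\subset R_{r,n}\subset M_{r,n}
\]
of the Quot scheme of subsheaves $E\subset\cO^r$ of colength $n$ as follows.
The condition for $M_{r,n}$ is $H^0(E\otimes\omega)=0$. For $R_{r,n}$ we also
ask that $E$ be locally free, and for $P_{r,n}$ that the support of $\cO^r/E$
consist of $n$ distinct smooth points.
\end{definition}

A point of $P_{r,n}$ is thus an elementary transformation
\begin{equation}\label{eq:elementary}
 E=\{f\in\cO^r:\ f(p_i)\in H_i\text{ for }1\le i\le n\},
\end{equation}
with distinct $p_i\in C^{\mathrm{sm}}$ and hyperplanes $H_i\subset\CC^r$. The
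pairs $(p_i,H_i)$ are unique up to order, and range over an open subset of
$(C^{\mathrm{sm}}\times\PP^{r-1})^n$. Hence $P_{r,n}$ is either empty or
irreducible of dimension $rn$.

\begin{lemma}[The boundary is small]\label{lem:boundary}
We have $\dim(M_{r,n}\setminus P_{r,n})<rn$. In particular
$\dim M_{r,n}\le rn$.
\end{lemma}

\begin{proof}
Fix $x\in C$ and $j\ge1$, and let $Z$ be the variety of quotients
$\cO^r\to T$ of length $j$ supported at $x$. Choose generators $u,v$ of the
maximal ideal at $x$, taking $v=0$ if $x$ is smooth. In a basis of the vector
space $T$, the elements $u,v$ act by commuting nilpotent $j\times j$ matrices
$A,B$. These matrices and the $r$ vectors in $\CC^j$ coming from the standard
sections of $\cO^r$ determine both the quotient and the basis. If $\mathcal N$
is the set of pairs $(A,B)$ that occur, it follows that
\[
 \dim Z+j^2\le\dim\mathcal N+rj .
\]
The matrix $A$ lies in one of finitely many conjugacy classes. Its class has
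dimension $j^2-c$, where $c\ge j$ is the dimension of the space of matrices
commuting with $A$. That space contains the identity, so its nilpotent elements
form a subset of dimension at most $c-1$. Thus $\dim\mathcal N\le j^2-1$ and
$\dim Z\le rj-1$. If $x$ is smooth, then $B=0$, so $\dim\mathcal N\le j^2-j$ and
$\dim Z\le rj-j$.

Now let $x$ vary. Quotients of length $j$ supported at a single point depend on
at most $rj-1$ parameters if the point is singular, and on at most $rj-j+1$ if
it is smooth. This bound is less than $rj$, except for a smooth point with
$j=1$, where it equals $rj$. A quotient of length $n$ is the direct sum of its
parts at the points of its support, and adding the bounds proves the lemma.
\end{proof}

\begin{lemma}[Charts for the stack of bundles]\label{lem:chart}
\leavevmode
\begin{enumerate}
\item Any finitely many bundles of rank $r$ and degree $d$ occur in one
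$R_{r,n}$ after a twist by a common line bundle.
\item The morphism $R_{r,n}\to\Bun_r^{-n}(C)$ is smooth, and $P_{r,n}$ is dense
in $R_{r,n}$.
\item The stack $\Bun_r^d(C)$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector bundle $E$, Serre duality turns the condition
$H^0(E\otimes\omega)=0$ into $H^1(E^\vee)=0$.

(1) Twist so that each $E^\vee$ is globally generated and has no $H^1$. Then $r$
sections of $E^\vee$ that are independent at one point give an injection
$E\to\cO^r$, whose colength is $-\deg E$.

(2) Over the open substack where $H^1(E^\vee)=0$, the spaces $\Hom(E,\cO^r)$
form a vector bundle, and $R_{r,n}$ is the open locus of injective maps in its
total space. This proves smoothness. If $E\in R_{r,n}$ and $T=\cO^r/E$, then
$\Ext^1(E,T)=H^1(E^\vee\otimes T)=0$ and $\dim\Hom(E,T)=rn$. So $R_{r,n}$ has
pure dimension $rn$, and $P_{r,n}$ is dense in it by Lemma~\ref{lem:boundary}.

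(3) Given two nonempty open substacks, apply (1) to one bundle from each. By
(2) the resulting $R_{r,n}$ is irreducible, so their preimages in it meet.
\end{proof}

\begin{remark}[Reduction to $P_{r,n}$]\label{rem:reduction}
Smooth morphisms are open. Hence, whenever $P_{r,n}\ne\emptyset$, a property
holds for a general bundle of rank $r$ and degree $-n$ if and only if it holds
on a nonempty open subset of $P_{r,n}$. Twisting by a line bundle of degree $t$
replaces $(d,e)$ by $(d+rt,e+kt)$ and preserves $D_e$, stability and Quot
schemes. By Lemma~\ref{lem:chart} we may therefore assume, when convenient, that
$d=-n$ and $P_{r,n}\neq\emptyset$.
\end{remark}

\section{Transport of the count from smooth curves}\label{sec:transport}

\begin{theorem}[Hirschowitz, Holla]\label{thm:smooth}
Assume \eqref{eq:critical}. On a smooth connected projective curve of genus
$g\ge2$, the maximal rank-$k$ subbundles of a general stable bundle of rank $r$
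and degree $d$ are the points of its critical Quot scheme. Their number
$m(r,d,k,g)$ is finite, depends only on $r,k,g$ and the class of $d$ modulo $r$,
and equals $r^g$ if $k=1$.
\end{theorem}

This is \cite[Proposition~4.1, Theorem~4.2 and Corollary~4.3]{Hol04}, where
$m(r,d,k,g)$ is expressed as a sum over roots of unity. Every bundle on a smooth
curve has a maximal subbundle of rank $k$, so
\begin{equation}\label{eq:positive}
 m(r,d,k,g)\ge1 .
\end{equation}

\begin{proposition}[Transport of the count]\label{prop:transport}
Assume \eqref{eq:critical}. Let $E$ be a bundle of rank $r$ and degree $d$ on
$C$ such that $\Hom(F,Q)=\Ext^1(F,Q)=0$ at every point, if there are any, of its
critical Quot scheme. Then this scheme consists of exactly $m(r,d,k,g)$ reduced
points.
\end{proposition}

\begin{proof}
\emph{Step 1: deforming the curve.}
A reduced projective curve which is a local complete intersection is the closed
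fibre of a flat projective family over $\CC[[t]]$ with smooth generic fibre
\cite[Tag~0E7S]{Stk}; see also \cite[\S29]{Har10}. Embed such a family in a
projective space, and let $\mathcal C\to S$ be the universal family over the
corresponding Hilbert scheme. Then every open neighbourhood of $[C]\in S$
contains a point $b$ with $\mathcal C_b$ smooth. Shrink $S$ around $[C]$ so that
$h^0(\cO_{\mathcal C_b})=1$ for all $b$. The smooth fibres are now connected of
genus $g$.

\smallskip\noindent
\emph{Step 2: deforming the bundle.}
By Lemma~\ref{lem:chart}(1) we may assume $E\in R_{r,n}$. In the relative Quot
scheme of colength-$n$ subsheaves $E'\subset\cO_{\mathcal C_b}^r$, let $W$ be
the open subscheme where $E'$ is locally free and $H^1(E'^\vee)=0$. It contains
$E$, and if $\mathcal C_b$ is smooth, then $W_b$ is the scheme $R_{r,n}$ of the
curve $\mathcal C_b$. Since $\Ext^1(E',\cO_{\mathcal C_b}^r/E')=0$, the morphism
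$W\to S$ is smooth, and hence open.

\smallskip\noindent
\emph{Step 3: comparing two fibres.}
Let $f:\mathcal Q\to W$ be the relative Quot scheme of the universal bundle,
with the Hilbert polynomial of the critical quotients of $E$. By hypothesis $f$
is \'etale at every point above $E$. As $f$ is proper, the image of its
non-\'etale locus is closed. So $E$ has a connected open neighbourhood
$W'\subset W$ over which $f$ is finite \'etale, of some constant degree $N\ge0$.
In particular the critical Quot scheme of $E$ consists of $N$ reduced points.

The image of $W'$ in $S$ is an open neighbourhood of $[C]$, so
$W'_b\ne\emptyset$ for some $b$ with $\mathcal C_b$ smooth. By
Lemma~\ref{lem:chart} for $\mathcal C_b$, the image of $W'_b$ in
$\Bun_r^{-n}(\mathcal C_b)$ is open and dense. Theorem~\ref{thm:smooth} now gives
$N=m(r,d,k,g)$.
\end{proof}

\section{Geometry of the subsheaves of a general bundle}\label{sec:geometry}

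Let $d=-n$ and $P=P_{r,n}\ne\emptyset$. For an integer $\ell$, let $X_\ell\to P$
be the scheme of pairs $(E,F)$, where $E\in P$ and $F\subset E$ is a saturated
subsheaf of rank $k$ and degree $-\ell$. It is open in a relative Quot scheme,
and so of finite type.

For a $k$-element subset $I\subset\{1,\dots,r\}$, let $X_\ell^I\subset X_\ell$
be the open set where the coordinate projection $F\to\cO^I=\cO^k$ is an
isomorphism at the generic point of $C$. These sets cover $X_\ell$. On
$X_\ell^I$ the projection is injective, because $F$ is torsion-free, and its
image has colength $\ell$. In particular $X_\ell$ is empty for $\ell<0$. Since
$H^0(F\otimes\omega)\subset H^0(E\otimes\omega)=0$, taking the image defines a
morphism
\[
 \varphi_I:X_\ell^I\longrightarrow M_{k,\ell}.
\]

\begin{lemma}[The parameter count]\label{lem:count}
Every fibre of $\varphi_I$ has dimension at most $rn+D_{-\ell}-k\ell$.
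Consequently $\dim X_\ell\le rn+D_{-\ell}$.
\end{lemma}

\begin{proof}
Fix $F_0\in M_{k,\ell}$, and consider the pairs $(E,F)$ above it.

\smallskip\noindent
\emph{Step 1: choosing $F$.}
The subsheaf $F\subset\cO^k\oplus\cO^s$ is the graph of a homomorphism
$F_0\to\cO^s$. By Serre duality and the vanishing of $H^0(F_0\otimes\omega)$,
\[
 \dim\Hom(F_0,\cO)=h^1(F_0\otimes\omega)=-\chi(F_0\otimes\omega)=\ell-k(g-1).
\]
So $F\subset\cO^r$ depends on at most $s\ell-ks(g-1)$ parameters.

\smallskip\noindent
\emph{Step 2: choosing $E$.}
Fix $F\subset\cO^r$. For $p\in C^{\mathrm{sm}}$ let $\Lambda_p\subset\CC^r$ be
the image of the fibre $F|_p$. Let $E$, written as in \eqref{eq:elementary},
contain $F$ as a saturated subsheaf. Then $E/F$ is free at the smooth point
$p_i$, so $F|_{p_i}\to E|_{p_i}$ is injective. The map $E|_{p_i}\to\CC^r$ has
image $H_i$ and a one-dimensional kernel. Hence every $(p_i,H_i)$ lies in
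\[
 \Sigma=\{(p,H)\in C^{\mathrm{sm}}\times\PP^{r-1}:\
 \Lambda_p\subset H,\ \dim\Lambda_p\ge k-1\}.
\]
For all but finitely many $p$ we have $\dim\Lambda_p=k$, and the fibre of
$\Sigma$ over $p$ is $\PP^{s-1}$. The remaining fibres are $\PP^s$ or empty. Thus
$\dim\Sigma\le s$, and $E$ depends on at most $sn$ parameters.

\smallskip
The total is $s\ell-ks(g-1)+sn$, which equals $rn+D_{-\ell}-k\ell$ by
\eqref{eq:D}. The last assertion follows because $\dim M_{k,\ell}\le k\ell$ by
Lemma~\ref{lem:boundary}.
\end{proof}

\begin{proposition}[Subsheaves of a general bundle]\label{prop:geometry}
For any $r,d$ and $0<k<r$, a general $E\in\Bun_r^d(C)$ has the following
properties.
\begin{enumerate}
\item Every rank-$k$ subsheaf $F\subset E$ has $D_{\deg F}\ge0$, and $E$ is
stable.
\item If \eqref{eq:critical} holds and $F\subset E$ has rank $k$ and degree
$e_*$, then $F$ and $Q=E/F$ are stable vector bundles.
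\item For every such $F$ we have $\Hom(F,Q)=\Ext^1(F,Q)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Remark~\ref{rem:reduction} we may work on $P$. It is irreducible of dimension
$rn$, so a general $E\in P$ lies outside the image of any given finite-type
$P$-scheme of dimension less than $rn$.

\smallskip\noindent
\emph{Proof of (1): degrees and stability.}
Only finitely many $\ell\ge0$ have $D_{-\ell}<0$, and for them
$\dim X_\ell<rn$ by Lemma~\ref{lem:count}. This proves the inequality for the
saturated subsheaves of a general $E$. A subsheaf that is not saturated has
smaller degree than its saturation, so it even has $D_{\deg F}>0$. The
inequality implies $kd-r\deg F\ge ks(g-1)>0$. Imposing it for all $0<k<r$ shows
that a general $E$ is stable.

\smallskip\noindent
\emph{Proof of (2): the kernel and the quotient.}
Put $\ell=-e_*$, so that $D_{-\ell}=0$. By what we just saw, for general $E$ the
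subsheaf $F$ is saturated, that is, $(E,F)\in X_\ell$. There is a dense open
subset $V\subset P_{k,\ell}$ consisting of stable bundles. This is clear if
$k=1$ or $P_{k,\ell}$ is empty, and otherwise follows from (1) in rank $k$ and
Remark~\ref{rem:reduction}. Lemma~\ref{lem:boundary} gives
$\dim(M_{k,\ell}\setminus V)<k\ell$, and then Lemma~\ref{lem:count} gives
\[
 \dim\varphi_I^{-1}(M_{k,\ell}\setminus V)<rn\qquad\text{for every }I .
\]
So for general $E$, every $F$ is isomorphic to a member of $V$, and is a stable
vector bundle.

Each stalk of the torsion-free sheaf $Q$ now has depth one and finite projective
dimension, so it is free by the Auslander--Buchsbaum formula. Finally,
$Q^\vee\subset E^\vee$ has rank $s$ and degree $e_*-d$, which is the critical
degree for $(r,-d,s)$. Dualizing is an isomorphism
$\Bun_r^d(C)\simeq\Bun_r^{-d}(C)$, so the statement just proved for kernels
applies to $E^\vee$ when $E$ is general. Hence $Q^\vee$ is stable. So is $Q$,
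since on the Gorenstein curve $C$ dualizing is an exact involution on
torsion-free sheaves and changes the sign of the degree.

\smallskip\noindent
\emph{Proof of (3): the vanishings.}
Keep $\ell=-e_*$, and let $X$ be $X_\ell$ with its reduced structure. As
$\dim X\le rn$, its singular locus has dimension less than $rn$. By generic
smoothness \cite[Corollary~III.10.7]{Har77}, the morphism $X\to P$ is therefore
smooth at every point $(E,F)$ above a general $E$. By Lemma~\ref{lem:chart}(2),
so is $X\to\Bun_r^d(C)$.

Consequently the subbundle $F$ extends to every first-order deformation of $E$.
In local frames adapted to such an extension, the class of the deformation in
$H^1(E^\vee\otimes E)$ is represented by a cocycle of endomorphisms preserving
$F$. This says that the natural map
\[
 H^1(E^\vee\otimes E)\longrightarrow H^1(F^\vee\otimes Q)
\]
is zero. It is also surjective, since it comes from a surjection of sheaves on a
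curve. Thus $\Ext^1(F,Q)=H^1(F^\vee\otimes Q)=0$. By Riemann--Roch
$\chi(F^\vee\otimes Q)=D_{e_*}=0$, so $\Hom(F,Q)=0$ as well.
\end{proof}

\section{Locally planar curves in every rank}\label{sec:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:quot} and~\ref{thm:count}]
Let $E$ lie in the open substack given by Proposition~\ref{prop:geometry}, which
is dense by Lemma~\ref{lem:chart}(3). Then $E$ is stable and has no rank-$k$
subsheaf of degree greater than $e_*$. At each point of its critical Quot
scheme, $F$ and $Q$ are stable vector bundles with $\Hom(F,Q)=\Ext^1(F,Q)=0$. By
Proposition~\ref{prop:transport}, this scheme consists of $m(r,d,k,g)$ reduced
points, and by \eqref{eq:positive} it is nonempty. So $e_*$ is the largest degree
of a rank-$k$ subsheaf of $E$, and these $m(r,d,k,g)$ points are exactly its
maximal subbundles of rank $k$.
\end{proof}

\begin{remark}[Nonspeciality as a consequence]
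Theorem~\ref{thm:quot} supplies one pair
$(F,Q)\in\Bun_k^{e_*}(C)\times\Bun_s^{d-e_*}(C)$ with $\Hom(F,Q)=0$. By
semicontinuity and Lemma~\ref{lem:chart}(3), a general pair has the same
property. This is condition (N) of \cite{Deb26}.
\end{remark}

\begin{thebibliography}{AIK77}

\bibitem[AIK77]{AIK77}
A.~Altman, A.~Iarrobino and S.~Kleiman,
\emph{Irreducibility of the compactified Jacobian},
in Real and complex singularities (Oslo, 1976),
Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[Bar97]{Bar97}
V.~Baranovsky,
\emph{On punctual Quot schemes for algebraic surfaces},
arXiv:alg-geom/9703038.

\bibitem[Bho06]{Bho06}
U.~N.~Bhosle,
\emph{Maximal subsheaves of torsion-free sheaves on nodal curves},
J.~London Math. Soc. (2) \textbf{74} (2006), 59--74.

\bibitem[CH10]{CH10}
I.~Choe and G.~H.~Hitching,
\emph{Secant varieties and Hirschowitz bound on vector bundles over a curve},
Manuscripta Math. \textbf{133} (2010), 465--477.

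\bibitem[Deb26]{Deb26}
A.~Debnath,
\emph{Counting maximal subbundles on singular curves},
arXiv:2611.36970.

\bibitem[EL99]{EL99}
G.~Ellingsrud and M.~Lehn,
\emph{Irreducibility of the punctual quotient scheme of a surface},
Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Har10]{Har10}
R.~Hartshorne, \emph{Deformation theory},
Graduate Texts in Mathematics 257, Springer, 2010.

\bibitem[Hir88]{Hir88}
A.~Hirschowitz,
\emph{Probl\`emes de Brill--Noether en rang sup\'erieur},
C.~R. Acad. Sci. Paris S\'er.~I Math. \textbf{307} (1988), 153--156.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves},
second edition, Cambridge University Press, 2010.

\bibitem[Hol04]{Hol04}
Y.~I.~Holla,
\emph{Counting maximal subbundles via Gromov--Witten invariants},
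Math. Ann. \textbf{328} (2004), 121--133.

\bibitem[LN03]{LN03}
H.~Lange and P.~E.~Newstead,
\emph{Maximal subbundles and Gromov--Witten invariants},
in A tribute to C.~S.~Seshadri, Birkh\"auser, 2003; arXiv:math/0204216.

\bibitem[Reg82]{Reg82}
C.~J.~Rego,
\emph{Compactification of the space of vector bundles on a singular curve},
Comment. Math. Helv. \textbf{57} (1982), 226--236.

\bibitem[Stk]{Stk}
The Stacks Project Authors, \emph{The Stacks Project},
chapter ``Deformation Problems'', section ``Smoothings'',
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
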